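# A short proof of the four-way Szegő theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpan and Zinchenko proved that, for $L^p$ extremal polynomials on compact subsets of $\mathbb R$ with $2\le p\le\infty$, any three of the Parreau–Widom, Blaschke, Szegő and Widom conditions imply the fourth. We give a short elementary proof of the full theorem. The upper bound comes from Chebyshev's alternation theorem and one integral. Both converse implications come from one application of Hadamard's inequality. The method also sharpens their quantitative estimate, and shows that bounded Chebyshev Widom factors imply the Parreau–Widom condition for regular compact sets in the plane.

## 1. Introduction

Let $K=E\cup X\subset\mathbb R$ be compact, where $E$ is a regular compact set of positive capacity and $X\subset\mathbb R\setminus E$ is an at most countable set of isolated points of $K$. Let $\omega$ be the equilibrium measure of $E$ and $g$ its Green function with pole at infinity. Adding the polar set $X$ changes neither these nor the capacity. The function $g$ has exactly one critical point in each bounded gap of $E$, and no others. Put
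$$
\mathrm{PW}=\sum_{c\ \text{critical}}g(c),\qquad \mathrm{BC}=\sum_{x\in X}g(x).
$$

We treat all exponents together.

* For $0<p<\infty$, let $d\mu=w\,d\omega+d\mu_s$ be a finite positive measure with support $K$, where $\mu_s\perp\omega$. Put $\|f\|=(\int|f|^p\,d\mu)^{1/p}$. Set $v=w^{1/p}$ on $E$ and $v(x)=\mu(\{x\})^{1/p}$ on $X$.
* For $p=\infty$, let $w\ge0$ be a bounded Borel function with support $K$. Put $\|f\|=\sup_K|wf|$ and $v=w$.

The Widom factors and the Szegő factor are
$$
W_n=\frac{\inf\{\|P\|:P\text{ monic of degree }n\}}{\operatorname{Cap}(E)^n},\qquad
S=\exp\int\log v\,d\omega\in[0,\infty).
$$

**Theorem 1** (Alpan–Zinchenko [2, Corollary 3.6]). *Let $2\le p\le\infty$, with $w$ upper semicontinuous if $p=\infty$. Any three of the following conditions imply the fourth:*
$$
\text{(P)}\ \ \mathrm{PW}<\infty,\qquad
\text{(B)}\ \ \mathrm{BC}<\infty,\qquad
\text{(S)}\ \ S>0,\qquad
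\text{(W)}\ \ 0<\limsup_{n\to\infty}W_n<\infty .
$$

We deduce it from three inequalities.

**Theorem 2.** *Let $0<p\le\infty$.*

**(a)** *$W_n\ge S$ for every $n$.*

**(b)** *If (P) and (B) hold, and $w$ is upper semicontinuous when $p=\infty$, then*
$$\limsup_{n\to\infty}W_n\le 2S\,e^{\mathrm{PW}+\mathrm{BC}}.$$

**(c)** *If $p\ge2$ and (S) holds, then*
$$\liminf_{M\to\infty}\frac2M\sum_{n=0}^{M-1}\log W_n\ \ge\ 2\log S+\mathrm{PW}+2\,\mathrm{BC}.$$

*Proof of Theorem 1.* By (a) and (b), conditions (P), (B), (S) imply (W). By (b), conditions (P), (B), (W) imply (S). By (c), conditions (S) and (W) imply both (P) and (B). ∎

### Previous work

Inequality (a) is the known weighted form of Szegő's lower bound. For $p=2$, Szegő theorems with mass points were proved by Christiansen, Simon and Zinchenko for finite-gap sets [6], and by Christiansen under (P) and (B) [4]. For $p=\infty$, inequality (b) is due to Christiansen, Simon and Zinchenko when $X=\varnothing$ [7, 8], and to Dukes and Zinchenko when $w=1$ [9]. That bounded Widom factors imply (P) was known under an independence hypothesis on harmonic measures [5, 1].

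The only earlier proof of Theorem 1 that I know is that of [2]. It has three parts.

1. Inequality (b) is deduced from [8, Theorem 2.8] by finite-gap approximation and the Gibbs variational formula. That theorem rests in turn on Blaschke-type functions and harmonic measures of rational preimages of an interval.
2. Condition (B) is obtained from Stahl–Totik regularity theory and the Blatt–Saff–Simkani theorem on the distribution of zeros.
3. Condition (P) is obtained from Heine's multiple integral and two lemmas on the relative entropy of $\omega$. These use the explicit finite-gap equilibrium density, a second finite-gap approximation, and a dyadic approximation of entropy.

### What is new

Sections 2–4 prove Theorem 2, and hence Theorem 1, with none of these tools. Part 1, including the input from [8], is replaced by averaging one identity over a family of polynomials with interlacing zeros. Parts 2 and 3 are replaced by the single new inequality (c). Its key is Lemma 4: the discriminant of a polynomial is essentially the product of its critical values, so $\mathrm{PW}$ appears in it directly.

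The idea of bounding averages of $\log W_n$ through a determinant and cells of equal $\omega$-measure comes from [2]. Averaging over the values of a function is the classical device of Cartan and Frostman, which Christiansen [4] combined with interlacing in his study of $m$-functions.

Section 5 is not needed for Theorem 1. It recovers the two remaining quantitative estimates of [2], improving one of them to the sharp constant, and it treats planar sets.

## 2. The basic identity and the proof of (a)

A dilation changes none of $W_n$, $S$, $\mathrm{PW}$, $\mathrm{BC}$, so we assume $\operatorname{Cap}(E)=1$. We use the following textbook facts [11]. The measure $\omega$ has no atoms and has support $E$. The function $g(z)=\int\log|z-t|\,d\omega(t)$ is continuous on $\mathbb C$, zero on $E$ and positive elsewhere.

Hence, for every monic polynomial $P$,
$$
\int\log|P|\,d\omega=\sum_{P(\zeta)=0}g(\zeta). \tag{1}
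$$
The definitions give
$$
\|vP\|_{L^p(\omega)}\le\|P\|,\qquad v(x)|P(x)|\le\|P\|\quad(x\in X). \tag{2}
$$
Also $v>0$ on $X$, because the points of $X$ are isolated in the support $K$.

By (1), (2) and Jensen's inequality,
$$
\|P\|\ \ge\ \exp\int\log|vP|\,d\omega\ =\ S\exp\sum_{P(\zeta)=0}g(\zeta)\ \ge\ S. \tag{3}
$$
This proves (a).

## 3. Proof of (b)

For a Borel function $f$ on $K$ lying between two positive constants, put
$$\Phi(f)=\|f\|\exp\Big(-\int\log f\,d\omega\Big).$$

**Lemma 3.** *If $R$ is a real polynomial that is positive on $K$, then $W_n\le2e^{\mathrm{PW}+\mathrm{BC}}\,\Phi(R)$ for all $n>\deg R$.*

*Proof.* Let $T$ minimize $t=\max_K|T|/R$ among real monic polynomials of degree $n$. Then $t>0$. By Chebyshev's alternation theorem, there are points $y_0<\dots<y_n$ in $K$ at which $T/R$ takes the values $\pm t$ with alternating signs. So for $0<\varphi<\pi$ the monic polynomial $T-tR\cos\varphi$ has one zero $\zeta_k$ in each interval $(y_{k-1},y_k)$, and no others.

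From each $\zeta_k\notin E$, move in the direction in which $g$ increases, and stop at the first critical point or endpoint of $[y_{k-1},y_k]$. An endpoint reached in this way has $g>0$, so it lies in $X$. Two zeros stop at the same point only if they reach a common endpoint from opposite sides, and that point is then both critical and in $X$. Therefore, by (1),
$$
\int\log|T-tR\cos\varphi|\,d\omega=\sum_k g(\zeta_k)\le \mathrm{PW}+\mathrm{BC}.
$$
Now average over $\varphi$, using the classical integral
$$\frac1\pi\int_0^\pi\log|a-b\cos\varphi|\,d\varphi=\log\frac b2\qquad(b>0,\ -b\le a\le b).$$
Fubini's theorem applies because the integrand is bounded above, and gives
$$\int\log(tR/2)\,d\omega\le\mathrm{PW}+\mathrm{BC}.$$
Since $W_n\le\|T\|\le t\|R\|$, the lemma follows. ∎

It remains to check the routine fact that $\inf_R\Phi(R)\le S$. By the Weierstrass theorem, it suffices to do this with positive continuous functions in place of $R$.

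If $p=\infty$, upper semicontinuity gives positive continuous functions $u_k\downarrow w$. Then $\Phi(1/u_k)\le\exp\int\log u_k\,d\omega\to S$.

If $p<\infty$, let $Z$ be an $\omega$-null Borel set carrying $\mu_s$. Put $f_\varepsilon=\varepsilon$ on $Z$ and $f_\varepsilon=\varepsilon+1/(v+\varepsilon)$ off $Z$. Then
$$
\Phi(f_\varepsilon)\le\Big(\varepsilon^p\mu_s(K)+\int(1+\varepsilon v)^p\,d\omega\Big)^{1/p}\exp\int\log(v+\varepsilon)\,d\omega\ \longrightarrow\ S\qquad(\varepsilon\downarrow0).
$$
By Lusin's theorem, $f_\varepsilon$ is a $(\mu+\omega)$-almost everywhere limit of continuous functions with values in $[\varepsilon,\varepsilon+1/\varepsilon]$. Their $\Phi$-values tend to $\Phi(f_\varepsilon)$ by bounded convergence. This proves (b). ∎

## 4. Proof of (c)

For a finite set $Y$, let $\Delta(Y)=\prod|y-y'|^2$, the product being over unordered pairs of distinct points of $Y$. We first construct subsets of $E$ for which $\Delta$ is large.

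Let $q(s)=\min\{x:\omega((-\infty,x])\ge s\}$ for $0<s<1$. This map is strictly increasing, takes values in $E$, and sends Lebesgue measure to $\omega$. For $0<\theta<1$, define
$$
x_k=q\Big(\frac{k-\theta}N\Big)\quad(1\le k\le N),\qquad Q(x)=\prod_{k=1}^N(x-x_k).
$$
Each of the $N-1$ cells $I_k=(x_k,x_{k+1})$ has $\omega$-measure $1/N$, and
$$
\int_0^1\sum_{k=1}^N f(x_k)\,d\theta=N\int f\,d\omega\qquad(f\in L^1(\omega)). \tag{4}
$$

All error terms below refer to $N\to\infty$ and are uniform in $\theta$. We have
$$
\log|Q(x)|=Ng(x)+o(N)\ \text{ for each fixed }x\notin E,\qquad \max_E\log|Q|\le o(N). \tag{5}
$$
Indeed, for any choice of $\theta=\theta_N$ the measures $\frac1N\sum_k\delta_{x_k}$ converge weakly to $\omega$, since the distribution functions differ by at most $1/N$. This gives the first claim. If $y_N\to y$ in $E$ along a subsequence, then upper semicontinuity of $(y,t)\mapsto\log|y-t|$ gives $\limsup\frac1N\log|Q(y_N)|\le g(y)=0$. This gives the second.

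**Lemma 4.** *For every finite set $C$ of critical points of $g$,*
$$
\log\Delta(\{x_1,\dots,x_N\})\ge N\log N+N\sum_{c\in C}g(c)-o(N).
$$

*Proof.* We have $Q'(x)=N\prod_{k<N}(x-\xi_k)$, where $\xi_k$ is the point of $I_k$ at which $|Q|$ is largest. Hence
$$
\Delta(\{x_1,\dots,x_N\})=\prod_{j=1}^N|Q'(x_j)|=N^N\prod_{k=1}^{N-1}|Q(\xi_k)|=N^N\prod_{k=1}^{N-1}\max_{I_k}|Q|.
$$
Each component of $\mathbb R\setminus C$ has positive $\omega$-measure. So for large $N$ the points of $C$ lie in distinct cells. Call the other cells *ordinary*, and let $U$ be their union. On each ordinary cell, bound the maximum of $\log|Q|$ below by its $\omega$-average. This gives
$$
\sum_{k=1}^{N-1}\max_{I_k}\log|Q|\ \ge\ \sum_{c\in C}\log|Q(c)|+N\int_U\log|Q|\,d\omega. \tag{6}
$$
By (5), the sum over $C$ equals $N\sum_{c\in C}g(c)+o(N)$. By (1), $\int\log|Q|\,d\omega=0$. Since $\omega(E\setminus U)=(|C|+1)/N$, it follows from (5) that
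$$
N\int_U\log|Q|\,d\omega=-N\int_{E\setminus U}\log|Q|\,d\omega\ \ge\ -(|C|+1)\max_E\log|Q|\ \ge\ -o(N).\qquad∎
$$

Now fix also a finite set $F\subset X$. Put $Y=\{x_1,\dots,x_N\}\cup F$ and $M=N+|F|$. Adding $F$ multiplies $\Delta$ by $\Delta(F)\prod_{x\in F}Q(x)^2$. So Lemma 4 and (5) give
$$
\log\Delta(Y)\ge N\log N+N\sum_{c\in C}g(c)+2N\sum_{x\in F}g(x)-o(N). \tag{7}
$$

For $0\le n<M$, let $P_n$ be any monic polynomial of degree $n$. Vandermonde's formula and Hadamard's inequality give
$$
\Delta(Y)\prod_{y\in Y}v(y)^2=\Big|\det\big[v(y)P_n(y)\big]_{n<M,\ y\in Y}\Big|^2\le\prod_{n=0}^{M-1}\ \sum_{y\in Y}|v(y)P_n(y)|^2. \tag{8}
$$
Take logarithms and integrate over $\theta$. By (S), $\log v\in L^1(\omega)$. So by (4) the weights on the left contribute $2N\log S+O(1)$. On the right, (4), (2) and $p\ge2$ give
$$
\int_0^1\sum_{y\in Y}|v(y)P_n(y)|^2\,d\theta=N\int|vP_n|^2\,d\omega+\sum_{x\in F}|v(x)P_n(x)|^2\le M\|P_n\|^2 .
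$$
By Jensen's inequality, the $n$th factor in (8) therefore contributes at most $\log(M\|P_n\|^2)$. Using (7) and taking the infimum over each $P_n$, we obtain
$$
N\log N+N\Big(2\log S+\sum_{c\in C}g(c)+2\sum_{x\in F}g(x)\Big)-o(N)\le M\log M+2\sum_{n=0}^{M-1}\log W_n .
$$
Here $M\log M-N\log N=O(\log N)$. Divide by $M$, let $N\to\infty$, and take the supremum over $C$ and $F$. This proves (c), and completes the proof of Theorems 1 and 2. ∎

## 5. Complements

### 5.1. The sharp constant

Theorem 3.5 of [2] gives $\mathrm{PW}\le2\log(\limsup W_n/S)-\log(4/\pi)$. Keeping what was discarded in (6) improves this.

**Proposition 5.** *One may add $\log2$ to the right side of Theorem 2(c). In particular, for $p\ge2$ and $S>0$,*
$$\mathrm{PW}+2\,\mathrm{BC}\le2\log\big(\limsup_n W_n/S\big)-\log2 .$$

Equality holds for $K=[-2,2]$, $\mu=\omega$, $p=2$, where $W_n^2=2$ for $n\ge1$.

*Proof.* By (c), we may assume (P). Then $\omega$ is absolutely continuous [4]. For completeness, here is the reason. The function $\exp(-\int\log(z-t)\,d\omega(t))$ is bounded and holomorphic in the upper half-plane. Its boundary function $\exp(-g(x)-i\pi\omega((x,\infty)))$ is continuous and, by (P), of bounded variation. By the F. and M. Riesz theorem [10, Chapter 3], such a boundary function is absolutely continuous.

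The distribution function of $\omega$ therefore has a finite derivative $\omega$-almost everywhere. Differentiating $\omega((-\infty,q(s)])=s$ shows that $0<q'(s)<\infty$ for almost every $s$.

For irrational $s\in(0,1)$, write $s=(k-\theta)/N$ and put
$$D_N(s)=\max_{I_k}\log|Q|-N\int_{I_k}\log|Q|\,d\omega\ \ge 0$$
if $k<N$ and $I_k$ is ordinary. Put $D_N(s)=0$ otherwise. The amount discarded in (6), integrated over $\theta$, is $N\int_0^1D_N(s)\,ds$. By Fatou's lemma, it suffices to show that $\liminf_N D_N(s)\ge\log2$ whenever $0<q'(s)<\infty$.

For such $s$, the cell $I_k$ shrinks to $q(s)\in E$, so it is ordinary for large $N$. Also
$$\psi_N(t)=N\,\frac{q(s+t/N)-q(s)}{q'(s)}\longrightarrow t$$
locally uniformly, so $b_N=\int_0^1\psi_N(t)\,dt\to\frac12$. Evaluating $\log|Q|$ at the $\omega$-barycentre of $I_k$ gives
$$
D_N(s)\ge\sum_j\Big(\log|b_N-\psi_N(j)|-\int_0^1\log|\psi_N(t)-\psi_N(j)|\,dt\Big),
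$$
where $j$ runs over the integers with $0<s+j/N<1$. Every term is nonnegative by concavity of the logarithm. Keep the terms with $-J<j\le J$. Their integrands are uniformly bounded above, so Fatou's lemma gives
$$
\liminf_N D_N(s)\ge2\sum_{j=1}^J\log\big(j-\tfrac12\big)-2\int_0^J\log t\,dt .
$$
By Stirling's formula, the right side tends to $\log2$ as $J\to\infty$. ∎

### 5.2. The lower bound without averaging

**Proposition 6** ([2, Theorem 2.5]). *If $0<p\le\infty$ and $S>0$, then $\liminf_n W_n\ge Se^{\mathrm{BC}}$.*

*Proof.* Assume the lower limit is finite, and choose monic $P_n$, along a subsequence, with $\|P_n\|\to\liminf W_n$. After a small complex perturbation, $P_n$ has no zeros on $E$. By (3), it suffices to show that for each $x\in X$ and each small $\delta>0$, the polynomial $P_n$ has a zero within $\delta$ of $x$ once $n$ is large.

Let $\omega_x$ and $g(x,\cdot)$ be the harmonic measure and Green function of $\overline{\mathbb C}\setminus E$ at $x$. Harnack's inequality and the maximum principle give a constant $A$ such that $\omega_x\le A\omega$, and $g(x,\zeta)\le Ag(\zeta)$ for $|\zeta-x|\ge\delta$. If $P_n$ has no zero within $\delta$ of $x$, then the Poisson–Jensen formula and (1) give
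$$
ng(x)=\log|P_n(x)|-\int\log|P_n|\,d\omega_x+\sum_{P_n(\zeta)=0}g(x,\zeta)\le\log|P_n(x)|+A\int\log^+|P_n|\,d\omega .
$$
The right side is bounded above, by (2) and the inequality $\log^+|P_n|\le\log^+|vP_n|+|\log v|$. Since $g(x)>0$, this is impossible for large $n$. ∎

### 5.3. Planar sets

Bayraktar [3] records as open the question whether bounded Chebyshev Widom factors imply the Parreau–Widom condition for planar sets. The argument of Section 4 answers it.

**Proposition 7.** *Let $E\subset\mathbb C$ be a regular compact set of positive capacity with connected complement. Let $W_n$ be its unweighted Chebyshev Widom factors, and define $\mathrm{PW}$ by counting critical points with multiplicity. Then*
$$\liminf_{N\to\infty}\frac2N\sum_{n=0}^{N-1}\log W_n\ge\mathrm{PW}.$$

*Proof.* Replace $E$ by $\{g\le\varepsilon\}$, where $\varepsilon>0$ is not a critical value. By the Bernstein–Walsh inequality this does not increase $W_n$. It changes $\mathrm{PW}$ to $\sum_c(g(c)-\varepsilon)^+$, which tends to $\mathrm{PW}$ as $\varepsilon\downarrow0$. So we may assume that $E$ has capacity one and is bounded by finitely many disjoint analytic Jordan curves $\Gamma_j$. On these curves $G=2\partial g/\partial z$ does not vanish, and $d\omega=|G|\,|dz|/2\pi$.

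Put $\omega_j=\omega(\Gamma_j)$. Parametrize $\Gamma_j$ by a map $\phi_j$ of the unit circle with $|\phi_j'|=\omega_j/|G\circ\phi_j|$. This map sends normalized arc length $m$ to $\omega|_{\Gamma_j}/\omega_j$. Choose integers $N_j=N\omega_j+O(1)$ with sum $N$. Let $Y$ consist of the images under $\phi_j$ of the $N_j$th roots of unity, for all $j$.

The functions
$$h_{jk}(s,t)=\log|\phi_j(s)-\phi_k(t)|-\delta_{jk}\log|s-t|$$
are smooth on the torus, with $h_{jj}(s,s)=\log|\phi_j'(s)|$. Let $H_{jk}$ be their means. Equally spaced Riemann sums of smooth periodic functions converge faster than any power, and the $N_j$th roots of unity have $\Delta=N_j^{N_j}$. Hence
$$
\log\Delta(Y)=\sum_jN_j\log N_j+\sum_{j,k}N_jN_kH_{jk}-\sum_jN_j\int\log|\phi_j'|\,dm+o(1).
$$
The matrix $(H_{jk})$ is symmetric, and $\sum_kH_{jk}\omega_k=0$ because $g=0$ on $E$. So the double sum is $O(1)$, and
$$\log\Delta(Y)=N\log N+N\int\log|G|\,d\omega+O(1).$$
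The function $\log|G|+g+\sum_cg(\cdot,c)$ is harmonic on $\overline{\mathbb C}\setminus E$, has boundary values $\log|G|$, and equals $\mathrm{PW}$ at infinity. Thus $\int\log|G|\,d\omega=\mathrm{PW}$. Finally, (8) with $v=1$ gives $\Delta(Y)\le N^N\prod_{n<N}W_n^2$, and the result follows. ∎

## References

1. G. Alpan, *Szegő's condition on compact subsets of $\mathbb C$*, J. Approx. Theory 245 (2019).
2. G. Alpan and M. Zinchenko, *A four-way Szegő theorem for $L^p$ extremal polynomials on subsets of $\mathbb R$*, arXiv:2608.17321.
3. T. Bayraktar, *The Parreau–Widom constant and critical escape in polynomial dynamics*, arXiv:2612.01919.
4. J. S. Christiansen, *Szegő's theorem on Parreau–Widom sets*, Adv. Math. 229 (2012); arXiv:1104.1915.
5. J. S. Christiansen, B. Simon, P. Yuditskii and M. Zinchenko, *Asymptotics of Chebyshev polynomials, II. DCT subsets of $\mathbb R$*, Duke Math. J. 168 (2019).
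6. J. S. Christiansen, B. Simon and M. Zinchenko, *Finite gap Jacobi matrices, II. The Szegő class*, Constr. Approx. 33 (2011).
7. J. S. Christiansen, B. Simon and M. Zinchenko, *Asymptotics of Chebyshev polynomials, I. Subsets of $\mathbb R$*, Invent. Math. 208 (2017).
8. J. S. Christiansen, B. Simon and M. Zinchenko, *Bounds for weighted Chebyshev and residual polynomials on subsets of $\mathbb R$*, arXiv:2502.11424.
9. R. Dukes and M. Zinchenko, *Widom factors for Chebyshev and residual polynomials on semi-regular subsets of $\mathbb R$*, arXiv:2608.09884.
10. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
11. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
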